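\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\sgn}{\mathrm{sgn}}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title[Convergence of the standard $L$-function]
{On the half-plane of convergence of the standard $L$-function of vector valued Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
For every vector weight, integral or half-integral, we determine the largest half-plane in which the twisted standard $L$-functions of all square integrable Siegel eigenforms of that weight converge absolutely. These functions have no zeros there or on the boundary line. No condition is placed on the degree, the level or the character, and no Euler factor has to be removed. We also locate the possible poles for cusp forms of any weight.

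\section{Introduction}

Let $f$ be a cuspidal Siegel eigenform of degree $n$, and let $L(s,f,\eta)$ be its standard $L$-function twisted by a Dirichlet character. We put the centre at $s=1/2$, so that the variable of \cite{BM,Sh00} is our $s+n$. The elementary estimate gives absolute convergence for $\Re(s)>n+1$. After work of Duke, Howe and Li \cite{DHL}, Shimura \cite{Sh96,Sh00} reached $\Re(s)>n/2+1$ for scalar weights. Bouganis and Mercuri \cite[Theorem 5.4]{BM} obtained the same half-plane for certain vector weights. They assume that $n$ is even and that a particular Fourier coefficient is non-zero, and they remove one Euler factor.

The aim of this paper is to find the correct half-plane for each weight $\kk=(k_1\ge\dots\ge k_n)$. Put $c=n-k_n$, and let $u$ and $u'$ be the numbers of entries equal to $k_n$ and to $k_n+1$. Let $\ell$ be the largest multiplicity of an entry of $\kk$, where $u'$ is to be replaced by $u'-2(c-u)$ if $c>u$. Define
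\begin{equation}\label{defb}
b(\kk)=\begin{cases}\max(\ell,\,2c+3)&\text{if }u=2c+2,\\ \max(\ell,\,2c+1)&\text{otherwise.}\end{cases}
\end{equation}
For $k_n\ge n+1$ this is just the largest number of equal entries. We prove in Theorem \ref{main} that for every square integrable eigenform of weight $\kk$, and in particular for every cuspidal one, the Euler product converges absolutely for
\[
\Re(s)>\frac{b(\kk)+1}{2}.
\]
Theorem \ref{sharp} shows that this is optimal in every weight. It is optimal already for cusp forms when $u>2c$, which includes all weights with $k_n\ge n$ and all scalar weights above $n/2$. In the last section we show that there are weights in which the bound is not attained by cusp forms.

For cusp forms we always have $b(\kk)\le n+1$. So the result of \cite{BM} holds with none of its restrictions, which settles the problem left open in the last section of that paper. For scalar weights other than $n/2$ and $n/2+1$, Shimura's bound is lowered to the optimal value $(n+1)/2$. Finally, Theorem \ref{poles} extends the description of the poles in \cite[Theorem 5.2]{BM} to all weights and characters. It rests on the work of Kudla and Rallis \cite{KR} and of Yamana \cite{Ya}.

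In place of the Rankin-Selberg method we use the classification of Arthur \cite{Ar} and its metaplectic analogue, due to Gan and Ichino \cite{GI} and to Li \cite{Li}. The question then becomes which parameters occur in a given weight. Bounds independent of the weight come from combining \cite{Ar} with \cite{KR}, as in the work of Jiang and Liu \cite{JL}. For integral weights with $k_n>n$ our upper bound can be read off, at the unramified primes, from \cite{CR,At1}. For scalar integral weights the same is true of the work of M\oe glin and Renard \cite{MR}, who point out that their reduction does not extend to general vector weights. What is added here is the bound for the remaining weights, the treatment of the ramified primes, and optimality throughout.

The proof of the classification is completed in the preprints \cite{AGIKMS,HD}. We use these, and the preprint \cite{Li}, in Section 4 and after. Theorem \ref{poles} does not depend on them.

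\section{Vector Valued Siegel Modular Forms}

In this section we pass from modular forms to representations and define the $L$-function. An \emph{interval} is a set $[x,y]=\{x,x+1,\dots,y\}$, and $\uplus$ is the union of multisets. The symbols $\times$ and $\rtimes$ denote normalized parabolic induction.

\subsection{Weights}

The entries of a weight $\kk$ lie all in $\Z$ or all in $\frac12+\Z$. Accordingly $G_n$ denotes $\Sp_n\subset\GL_{2n}$ or its metaplectic cover. For the cover we consider only genuine representations, and all normalizations are made with the Weil representation $\omega$ that contains the holomorphic theta series of weight $1/2$.

A modular form of weight $\kk$ is a holomorphic one, on any congruence subgroup, for the factor of automorphy with highest weight $\kk$. It is \emph{square integrable} if its Petersson norm is finite. It then generates a finite sum of irreducible representations $\pi=\otimes\pi_v$ in the discrete spectrum of $G_n$, and $\pi_\infty$ is the irreducible lowest weight module $\D_\kk$. The projections to the summands commute with the Hecke operators, so we may assume that an eigenform generates a single $\pi$. Conversely, every such $\pi$ contains an eigenform of weight $\kk$.

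The irreducible representations $E_\nu$ of the compact group $O(m)$ are indexed by the partitions $\nu$ with at most $m$ boxes in their first two columns. By Kashiwara and Vergne \cite{KV}, the theta lift $\theta_n(E_\nu)$ to $G_n(\R)$ is non-zero exactly when $\nu$ has at most $n$ rows, and it is then $\D_{\nu+m/2}$. By \cite{EHW}, $\D_\kk$ is unitary exactly when it arises in this way with $m=2k_n$, that is, when $2c\le 2u+u'$. We assume this throughout. Non-zero cusp forms exist only if $k_n\ge n/2$, see \cite{W}.

Take $m=2k_n$, and restrict Schwartz functions from $M_{m,n}(\R)$ to $M_{m,n-1}(\R)$. Frobenius reciprocity gives an embedding
\begin{equation}\label{emb}
\D_\kk\hookrightarrow \sgn^{\fl{k_n}}|\cdot|^{-c}\rtimes \D_{(k_1,\dots,k_{n-1})}.
\end{equation}

Put $\lambda_i=k_i-i$ and $A=\{\lambda_1,\dots,\lambda_n\}$. The infinitesimal character of $\D_\kk$ is the multiset
\[
M=A\uplus(-A)\uplus\{0\}\quad\text{or}\quad M=A\uplus(-A),
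\]
for integral and half-integral weight respectively. The maximal intervals in $A$ correspond to the blocks of equal entries of $\kk$. The lowest is $[-c,u-c-1]$. If $u'>0$, the next is $[u-c+1,u+u'-c]$.

\begin{lem}\label{boundary}
If $\pi$ is not cuspidal, then there are an integer $j$ with $1\le j\le 2c$, a Hecke character $\mu$ of finite order, and a cuspidal representation $\pi'$ of $G_{n-j}$ of weight $(k_1,\dots,k_{n-j})$, such that
\[
\pi\hookrightarrow \mu|\cdot|^{-c}\times\mu|\cdot|^{1-c}\times\dots\times\mu|\cdot|^{j-1-c}\rtimes\pi'.
\]
\end{lem}

\begin{proof}
Take $j$ maximal such that $\pi$ has a non-zero constant term along the parabolic subgroup with Levi factor $\GL_j\times G_{n-j}$. On holomorphic vectors this constant term is Siegel's operator $\Phi^j$ at the various cusps. By \cite{W} its values are cusp forms of weight $(k_1,\dots,k_{n-j})$, on which $\GL_j(\R)^+$ acts by $\det^{k_n}$. By strong approximation, $\GL_j(\A)$ acts through characters $\mu(\det)|\det|^{k_n}$. After normalization the exponent is $-c+(j-1)/2$. Square integrability forces it to be negative, so $j\le 2c$.
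\end{proof}

\subsection{The standard $L$-function}

Let $L(s,\pi_v\times\eta_v)$ be the local factor of the doubling method \cite{Ya}, and let $\Lambda(s,\pi\times\eta)$ be the product over all places. The local factor is the usual one at real and at unramified places. It has no zeros, it is multiplicative in the Langlands data of $\pi_v$, and it is holomorphic for $\Re(s)>0$ if $\pi_v$ is tempered. Every local doubling integral of a holomorphic section is an entire multiple of it.

Let $r$ be the number of $\lambda_i\ge0$. Then $\D_{(k_1,\dots,k_r)}$ is tempered, so iterating \eqref{emb} gives the Langlands data of $\D_\kk$. The real factor is therefore
\[
\Gamma_{\kk,\eta}(s)=\Gamma_\R(s+\epsilon_0)\prod_{i\le r}\Gamma_\C(s+\lambda_i)\prod_{i>r}\Gamma_\R(s+\lambda_i+\epsilon_i)\Gamma_\R(s-\lambda_i+\epsilon_i),
\]
where the first factor is omitted for half-integral weight. Here $\epsilon_i\in\{0,1\}$ is given by $(-1)^{\epsilon_0}=\eta(-1)(-1)^r$ and, for $i>r$, by $(-1)^{\epsilon_i}=\eta(-1)(-1)^{\fl{k_i}}$.

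We write $L(s,f,\eta)$ for any product $\prod_pP_p(p^{-s})^{-1}$ in which $P_p$ is a polynomial with $P_p(0)=1$, and $P_p(p^{-s})$ divides $L(s,\pi_p\times\eta_p)^{-1}$, with equality for almost all $p$. This covers the partial $L$-functions and the finite part of $\Lambda$. It also covers the classical definition.

\begin{lem}\label{classical}
Let $f$ be an eigenform on $\Gamma[\mathfrak b^{-1},\mathfrak{bc}]$ with nebentypus $\psi$, in the sense of \cite[\S5]{BM}. Then the function $L_\psi(s+n,f,\chi)$ defined there is a function $L(s,f,\eta)$ with $\eta=\psi\chi$.
\end{lem}

\begin{proof}
Only the primes $p\mid\mathfrak c$ at which $\chi$ is unramified need an argument. There the Euler factor is the eigenvalue of the Hecke series supported on the double cosets of $\mathrm{diag}[{}^te^{-1},e]$, with $e\in M_n(\Z_p)$ non-singular. By the Iwahori factorization, their union is the set $X$ of $y=\left(\begin{smallmatrix}a_y&b_y\\c_y&d_y\end{smallmatrix}\right)$ with
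\[
a_y^{-1}\in M_n(\Z_p),\qquad a_y^{-1}b_y\in M_n(\mathfrak b_p^{-1}),\qquad c_ya_y^{-1}\in M_n((\mathfrak{bc})_p).
\]
For integral weight the Euler factor is thus a constant multiple of
\[
\int_X\eta_p(\det a_y)^{-1}|\det a_y|_p^{-s-n}\langle f,\pi_p(y)f\rangle\,dy.
\]

Represent the Lagrangian subspaces of the doubled space by $2n\times4n$ matrices, and the graph of $y$ by $(y\ 1_{2n})$. Let $\Delta$ be the minor formed from the first $n$ and the last $n$ columns. On the graph of $y$ we have $\Delta=\det a_y$, and the affine coordinates of the cell $\Delta\ne0$ are $a_y^{-1}$, $a_y^{-1}b_y$ and $-c_ya_y^{-1}$. So $X$ is cut out by a compact open subset of this cell. Its characteristic function times $\eta_p(\Delta)^{-1}|\Delta|_p^{-s-n}$ is a holomorphic section, and the integral is the corresponding doubling integral.

For half-integral weight the Hecke operators insert the factor $|\det a_y|_p^{1/2}\langle\omega(y)\varphi,\varphi\rangle$ of modulus one, where $\varphi$ is the characteristic function of $\Z_p^n$. This matrix coefficient is the restriction of a Siegel-Weil section, so we again have the doubling integral of a holomorphic section.
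\end{proof}

\section{Theta Series}

In this section $\pi$ is cuspidal. We use the following theorem of Yamana \cite[\S\S9--10]{Ya}, which completes that of Kudla and Rallis \cite{KR}.

\begin{thm}[Kudla-Rallis, Yamana]\label{KRY}
The function $\Lambda(s,\pi\times\eta)$ is meromorphic, and it is entire unless $\eta^2=1$. Its poles are simple, real, different from $1/2$ and symmetric about $1/2$. If $s_0>1/2$ is a pole, then $m=2n+2-2s_0$ is an integer with the parity of $2k_n$, and $\pi$ has a non-zero theta lift to $O(V)$ for some quadratic space $V$ of dimension $m$ with discriminant character $\chi_V=\eta$. Conversely, a non-zero lift to $O(V)$, with $V$ anisotropic of dimension $m\le2n$, gives such a pole.
\end{thm}

\subsection{The location of the poles}

Define
\[
\beta(\kk,\eta)=\begin{cases}
1&\text{if $n<k_n\in\Z$ and $\eta(-1)=(-1)^n$},\\
c+2&\text{if $1\le2c+2\le u$ and $\eta(-1)=-(-1)^{\fl{k_n}}$},\\
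c+1&\text{otherwise.}
\end{cases}
\]

\begin{prop}\label{polebound}
Every pole $s_0>1/2$ of $\Lambda(s,\pi\times\eta)$ satisfies $s_0\le\beta(\kk,\eta)$.
\end{prop}

\begin{proof}
Let $V$ be as in Theorem \ref{KRY}, with signature $(m_+,m_-)$, and put $h=(m_+-m_-)/2$. Then $m\le2n$, $s_0=n+1-h-m_-$ and $\eta(-1)=(-1)^{\fl h}$. If $h\ge k_n$, then $s_0\le c+1\le\beta$.

Let $h<k_n$. In the Fock model, the degree of a $K$-type $(\kappa_i)$ is $\sum|\kappa_i-h|$. All $K$-types of $\D_\kk$ have $\kappa_i\ge k_i$, so $\kk$ has minimal degree. By Howe \cite{Ho} it occurs in the joint harmonics. This means that the partition $\kk-h$ has at most $m_+$ boxes in its first two columns.

If $h\le k_n-2$, we get $(m_+,m_-)=(2n,0)$. Then $s_0=1$, and we are in the first case of the definition of $\beta$. If $h=k_n-1$, then $s_0=c+2-m_-$, and only $m_-=0$ has to be considered. The condition on the columns now reads $2n-u\le2k_n-2$, that is, $2c+2\le u$. We are in the first case if $c=-1$, and in the second if $c>-1$.
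\end{proof}

\subsection{Cuspidal theta series}

\begin{prop}\label{thetaseries}
If $n<k_n\in\Z$ put $s_0=1$, and if $1\le 2c+2\le u$ put $s_0=c+2$. In both cases there are a cuspidal $\pi$ of weight $\kk$ and a character $\eta$ such that $\Lambda(s,\pi\times\eta)$ has a pole at $s_0$.
\end{prop}

\begin{proof}
Let $V$ be positive definite of dimension $m=2n+2-2s_0$. The partition $\nu=\kk-m/2$ has exactly $n$ rows, and at most $m$ boxes in its first two columns. By \cite{KV} there is a non-zero vector valued pluriharmonic polynomial $P$ on $V_\R^n$ which is equivariant for the representation of $\GL_n$ with highest weight $\nu$. Since $\nu_n\ge1$, it vanishes on linearly dependent tuples. Hence the theta series
\[
\sum_{x\in V^n}\varphi(x)P(x)\exp\big(\pi i\,\mathrm{tr}((x,x)z)\big)
\]
is a cusp form of weight $\kk$ for every finite adelic Schwartz function $\varphi$. Choose $x_0$ with $P(x_0)\ne0$, and choose $\varphi$ to isolate $x_0$ among the finitely many tuples with the same Gram matrix. The series is then non-zero. Apply Theorem \ref{KRY} to a summand of the representation it generates.
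\end{proof}

\section{Arthur Parameters}

The aim of this section is to express the half-plane of convergence in terms of the Arthur parameter, and to bound the parameter in terms of the weight.

\subsection{The classification}

We recall what we need, over a totally real field. The sources are \cite{Ar,AGIKMS} for $\Sp_n$, and \cite{GI,Li} for its cover. By \cite{Ta} the same statements hold, up to outer automorphisms, for a totally definite $\SO(V)$ that is quasi-split at all finite places.

Let $S_b$ be the $b$-dimensional irreducible representation of $\SL_2(\C)$. A \emph{parameter} is a formal sum $\Psi=\boxplus_i\tau_i[b_i]$ of distinct terms, where $\tau_i$ is a self-dual cuspidal representation of $\GL_{n_i}$. Each $\tau_i\boxtimes S_{b_i}$ has the type, orthogonal or symplectic, of the dual group, and the sum has the appropriate dimension and determinant. The dual group of $G_n$ is $\SO_{2n+1}(\C)$ for integral weight and $\Sp_n(\C)$ otherwise. To $\Psi$ we attach the isobaric sum
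\begin{equation}\label{isob}
\mathop{\boxplus}_i\ \mathop{\boxplus}_{j\in[-(b_i-1)/2,\,(b_i-1)/2]}\tau_i|\det|^j,
\end{equation}
and we write $\phi(\Psi_v)$ for its Langlands parameter at $v$. Each localization $\Psi_v$ has a finite packet $\Pi(\Psi_v)$, whose members are labelled by characters of a component group.

\begin{itemize}
\item[(A1)] Every $\pi$ in the discrete spectrum has a parameter $\Psi$ with $\pi_v\in\Pi(\Psi_v)$ for all $v$. The Satake parameters and infinitesimal characters of $\pi$ are those of \eqref{isob}. By \cite{JS}, the Satake parameters determine $\Psi$.
\item[(A2)] A product of members of the local packets, almost all unramified, occurs in the discrete spectrum if the product of the labels is a certain character of the global component group. For $\Sp_n$ the discrete spectrum is the direct sum of these products.
\item[(A3)] If $\Psi_v$ is bounded, then $\Pi(\Psi_v)$ contains the $L$-packet of $\phi(\Psi_v)$. If moreover $v$ is finite and $\Psi_v$ is trivial on the Deligne $\SL_2$, then $\Pi(\Psi_v)$ is the Aubert dual of a tempered $L$-packet, with the labels shifted by a fixed character. In that case every character occurs exactly once.
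\end{itemize}

We call a finite place $w$ \emph{free} for $\Psi$ if it is as in the second part of (A3) and the global component group injects into the local one. By (A2), any choice of members at the places $v\ne w$ can then be completed to an automorphic representation.

\begin{lem}\label{standard}
Every member of a packet $\Pi(\Psi_v)$ of $G_n$ is a subquotient of a standard module whose Langlands parameter $\phi$ has the following properties.
\begin{enumerate}
\item The largest exponent of $\phi$ is at most that of $\phi(\Psi_v)$.
\item For every $\eta_v$, each pole of $L(s,\phi\otimes\eta_v)$ is a pole of $L(s,\phi(\Psi_v)\otimes\eta_v)$.
\end{enumerate}
\end{lem}

\begin{proof}
For parameters of a general linear group, write $\phi\preceq\phi'$ if the irreducible representation attached to $\phi$ is a subquotient of the standard module attached to $\phi'$, and take the transitive closure. This relation is compatible with direct sums. If $\phi\preceq\phi(\Psi_v)$, then (1) holds by the Langlands classification \cite{BW}, and (2) holds by \cite{Ja}. So it suffices to find such a $\phi$. We may take $\Psi_v$ bounded, since the other packets are induced from that case.

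Apply the endoscopic character identity to the image of $-1\in\SL_2(\C)$. It says that the sum of the characters of all members of $\Pi(\Psi_v)$, with positive coefficients, is the transfer of the stable character attached to a decomposition $\Psi_v=\Psi_1\oplus\Psi_2$. The stable character of $\Psi_i$ is defined by twisted transfer to a general linear group. It is therefore a combination of stable standard characters with parameters $\phi_i\preceq\phi(\Psi_i)$, see \cite[\S2.2]{Ar}. By the tempered character identities and the compatibility of transfer with induction, these transfer to combinations of standard characters with parameter $\phi_1\oplus\phi_2$; for the cover see \cite[\S6]{Li}. As the coefficients in the sum are positive, every member occurs in one of these standard modules.
\end{proof}

\subsection{Convergence in terms of the parameter}

We return to $\Q$. Let $\pi$ have parameter $\Psi$, and put $b(\Psi)=\max b_i$. We write $a_p(\cdot)$ for the trace of the Satake parameter. Sums over $p$ are taken over unramified primes.

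\begin{lem}\label{analytic}
Let $b\ge b(\Psi)$ be an integer, and put $s_1=(b+1)/2$.
\begin{enumerate}
\item No factor $L(s,\pi_p\times\eta_p)$ has a pole with $\Re(s)\ge b/2$.
\item The Dirichlet series of $\log L(s,f,\eta)$ converges absolutely for $\Re(s)>s_1$, and $L(s,f,\eta)$ has no zero with $\Re(s)\ge s_1$.
\item Let $\tau$ be self-dual, cuspidal and tempered at almost all primes. Put $\kappa=1$ if $\tau[b]$ is a summand of $\Psi$, and $\kappa=0$ otherwise. As $s\to s_1^+$,
\[
\sum_pa_p(\pi)a_p(\tau)p^{-s}=-\kappa\log(s-s_1)+O(1).
\]
In particular, $\sum_p|a_p(\pi)|p^{-s_1}=\infty$ if $\kappa=1$.
\end{enumerate}
\end{lem}

\begin{proof}
The $\tau_{i,p}$ are unitary and generic, so their exponents are less than $1/2$. Hence those of $\phi(\Psi_p)$ are less than $b/2$. The largest exponent does not increase on passing to a subquotient of a standard module. So Lemma \ref{standard} gives the same bound for $\pi_p$, which proves (1).

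By (1) we may ignore finitely many primes in (2). Let $t_p$ be the Satake parameter of $\tau_i$. By \cite{JS}, the series $\sum_{p,j}j^{-1}|\mathrm{tr}\,t_p^j|^2p^{-j\sigma}$ converges for $\sigma>1$. By Cauchy-Schwarz, $\sum_{p,j}j^{-1}|\mathrm{tr}\,t_p^j|p^{-j\sigma}$ converges for $\sigma>1$, and its terms with $j\ge2$ converge for $\sigma>3/4$. Rankin-Selberg $L$-functions do not vanish on $\Re(s)=1$ \cite{Sha}. At $s=1$ they have a pole, which is simple, exactly for a contragredient pair \cite{JS}. Now (2) and (3) follow from \eqref{isob}.
\end{proof}

\subsection{The parameters that occur in a given weight}

The exponents of $\tau_{i,\infty}$ have real part less than $1/2$ in absolute value. They lie in $\frac12\Z$ because $M$ does. Hence they vanish; this is Clozel's purity argument. So the parameter of $\tau_{i,\infty}$ is a sum of copies of $1$, of $\sgn$, and of the representations $\delta_t$ induced from $(z/|z|)^t$. The infinitesimal character of $\delta_t$ is $\{\pm t/2\}$, and $\delta_0=1\oplus\sgn$.

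It follows that $M$ is a union of intervals, which we call \emph{strings}. The summand $\tau_i[b_i]$ contributes $n_i$ strings of length $b_i$, and this family is stable under $I\mapsto-I$.

When $c>0$ the infinitesimal character alone does not give our bound, and we need the next lemma. Exponents within a packet have been compared in \cite{Ar,BC}, and such a comparison is used in \cite{MR}. Here we follow only the first coordinate.

\begin{lem}\label{string}
If $c>0$, then some string contains $[-c,c]$.
\end{lem}

\begin{proof}
Let $\varpi$ be a Harish-Chandra module of $G_n(\R)$. By Hecht and Schmid \cite{HS}, its character on the chamber $0<a_1<\dots<a_n<1$ of the split torus is the formal character $\sum m_\zeta a^{\zeta+\rho}$ of its Jacquet module. Here $m_\zeta\ge0$, and $m_\zeta>0$ if $\varpi$ embeds in a principal series with exponent $\zeta$. Let $e(\varpi)$ be the least value of $\Re(\zeta_1)$ with $m_\zeta>0$, and define $e$ in the same way for $\GL_1$ and $\GL_2$. Then $e$ cannot decrease on passing to a subquotient, and $e(\D_\kk)\le-c$ by \eqref{emb}. Positive roots have non-negative first coordinate. So $e$ can also be read off from the finite sum of exponentials obtained by multiplying the character by the Weyl denominator.

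Let $\varpi=\varpi_1\times\dots\times\varpi_j\rtimes\varpi_0$ be the standard module given by Lemma \ref{standard} for $\D_\kk$. Here $\varpi_0$ is tempered, and the other $\varpi_i$ are characters or essentially discrete series of $\GL_2(\R)$. Consider a term in the formula for an induced character. Since $a_1$ is the smallest of the $a_i^{\pm1}$, either $a_1$ is the first coordinate of a factor of the Levi subgroup, or $a_1^{-1}$ is the last coordinate of a general linear factor. Hence
\[
-c\ge e(\varpi)\ge\min\big(e(\varpi_0),\ \min_{i\ge1}e(\varpi_i),\ \min_{i\ge1}e(\varpi_i^\vee)\big).
\]

We have $e(\varpi_0)\ge0$. If the parameter of $\varpi_i$ or $\varpi_i^\vee$ contains the character $z^x\bar z^y$ of $\C^\times$, then its invariant $e$ is $\max(\Re\,x,\Re\,y)$. So $\phi|_{\C^\times}$ contains a character with $\Re\,x\le-c$ and $\Re\,y\le-c$. Therefore $L(s,\phi\otimes\eta_\infty)$ has a pole with $\Re(s)\ge c$, for $\eta_\infty=1$ or $\sgn$.

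By Lemma \ref{standard} the same holds for $\phi(\Psi_\infty)$. Its $L$-factor is a product of factors $\Gamma_\C(s+x)$, $\Gamma_\R(s+x)$ and $\Gamma_\R(s+x+1)$, where $x$ lies in a string with non-negative centre. So one of these strings has an element $x\le-c$, and it then contains $[-c,c]$.
\end{proof}

\begin{prop}\label{bound}
We have $b(\Psi)\le b(\kk)$.
\end{prop}

\begin{proof}
Let $\tau[b]$ be a summand with $b=b(\Psi)$. We may assume $b>1$.

\emph{Step 1: $\tau$ is a character.} We show that $b\le2c+1$, or else $b=2c+3\le u+1$. Either gives $b\le b(\kk)$. By the maximality of $b$, the function $\Lambda(s,\pi\times\tau)$ has a pole at $(b+1)/2$. For cuspidal $\pi$ the claim follows from Proposition \ref{polebound}.

Otherwise take $\pi'$ and $j$ as in Lemma \ref{boundary}, and suppose $b>2c+1$. Comparing isobaric sums shows that $\tau[b]$ is a summand of the parameter of $\pi'$, and that $b$ is maximal there too. So $\Lambda(s,\pi'\times\tau)$ has a pole at $(b+1)/2>c+1>1$. But the invariant $c'$ of the weight of $\pi'$ is at most $c-j$. Proposition \ref{polebound} bounds its poles by $\max(1,c'+2)\le c+1$, a contradiction.

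From now on $\tau$ is not a character. Its family of strings then has two members $I$ and $-I$, possibly equal as sets, where $I$ has length $b$ and non-negative centre. We use three properties of $M$. A non-zero number occurs at most twice. A number occurring at least twice lies in $A$. A positive element greater than $c$ lies in $A$ and occurs once.

\emph{Step 2: $u>2c$.} Here $[-c,c]\subset A$ if $c\ge0$, so all positive elements of $I$ lie in $A$. An element $x\le0$ of $I$ also lies in $-I$, and hence in $A$. Thus $I\subset A$, and $b\le\ell$.

\emph{Step 3: $u\le2c$.} Let $J\supset[-c,c]$ be a string given by Lemma \ref{string}. The number $u-c$ lies in $[-c,c]$ but not in $A$, so each of $\pm(u-c)$ occurs only once in $M$. Therefore $J=-J$, and no other string contains $\pm(u-c)$. In particular, neither $I$ nor $-I$ is $J$, and
\[
I\uplus(-I)\uplus[-c,c]\subset M.
\]
If $I$ had a negative element, then $-\frac12$ or $-1$ would occur three times. The elements of $I\cap[-c,c]$ occur at least twice, and the other elements of $I$ exceed $c$. So $I$ is an interval of non-negative elements of $A$ which avoids $c-u$.

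This gives $b\le\ell$, unless $c>u$ and $I\subset[u-c+1,u+u'-c]$. In that case, either $I$ lies below $c-u$ and $b\le c$, or $I\subset[c-u+1,u+u'-c]$ and $b\le u'-2(c-u)\le\ell$.
\end{proof}

\section{Eigenforms with Prescribed Parameters}

We now construct the forms that attain the bound. For an interval $I=[x,y]$ with $x+y\ge0$, put $\Psi_I=\delta_{x+y}\boxtimes S_{|I|}$. Its strings are $I$ and $-I$. It is orthogonal if $I\subset\Z$, and symplectic otherwise.

\subsection{From real to global parameters}

Let $F$ be totally real. Fix a totally imaginary quadratic extension $K$, with character $\omega_K$, and a finite place $w$ of $F$ inert in $K$. The group $\prod_{v\mid\infty w}K_v^\times/F_v^\times$ is a compact subgroup of $\A_K^\times/K^\times\A_F^\times$. So for $t\ge0$ there is a unitary Hecke character $\xi$ of $K$ which restricts to $\omega_K^t$, equals $(z/|z|)^t$ at infinity, and has any prescribed compatible component at $w$.

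Take $\xi_w$ not Galois invariant. Automorphic induction gives a self-dual cuspidal representation $\tau$ of $\GL_2$, which we call \emph{dihedral}. It is tempered, it has parameter $\delta_t$ at the real places, and it is supercuspidal at $w$. It is orthogonal for $t$ even and symplectic for $t$ odd. Given finitely many intervals $I=[x,y]$, we choose such representations $\tau_I$, with $t=x+y$, which are pairwise distinct at $w$.

\begin{lem}\label{global}
Suppose that $\D_\kk$ lies in the packet of $\bigoplus_I\Psi_I\oplus(\epsilon\boxtimes S_a)$, where $\epsilon$ is a character and $a\ge0$. Then there is a square integrable eigenform of weight $\kk$ with parameter $\boxplus_I\tau_I[|I|]\boxplus\chi[a]$, for some character $\chi$. It is a cusp form if $a\le1$.
\end{lem}

\begin{proof}
Take $F=\Q$. For integral weight, let $\chi$ be the quadratic character that makes the determinant trivial; then $\chi_\infty=\epsilon$. For half-integral weight, take any quadratic $\chi$ with $\chi_\infty=\epsilon$. The summands remain irreducible and distinct at $w$. So $w$ is free, and we may prescribe $\D_\kk$ at infinity. By Lemma \ref{boundary}, the parameter of a non-cuspidal form has a summand $\chi[a]$ with $a\ge2c+1>1$.
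\end{proof}

\subsection{Real packets containing $\D_\kk$}

Put $m=2k_n$ if $c\ge0$. If $c<0$, let $m\in\{2n,2n+1\}$ have the parity of $2k_n$. Put $d=n-m/2$ and $E=E_{\kk-m/2}$, so that $\D_\kk=\theta_n(E)$. Let $B$ be the set of $\fl{m/2}$ non-negative numbers that forms the infinitesimal character of $E$.

If $\nu$ has $j$ rows, then the highest weight of $E_\nu$ consists of the first $\min(j,m-j)$ rows, followed by zeros. Hence $B=\{x\in A:x\ge0\}$ if $u>2c$, while
\begin{equation}\label{B}
B\supset\{\lambda_i: i\le\min(n-u,\,n+u-2c)\}\qquad\text{if }u\le2c.
\end{equation}

The next proposition is a case of Adams' conjecture on theta lifts and Arthur packets. As in \cite{MR}, a local statement is proved by a global argument.

\begin{prop}\label{real}
The module $\D_\kk$ lies in the packet of each of the following parameters.
\begin{enumerate}
\item[(a)] For $u>2c$: the sum $\bigoplus_I\Psi_I$, with $\sgn^n$ added for integral weight. Here $I$ runs over any partition of $A$ into intervals which, if $c\ge0$, has $[-c,c]$ as a member.
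\item[(b)] For $u\le2c$ and $m\ge3$: the sum $\bigoplus_I\Psi_I\oplus(\sgn^{\fl{k_n}}\boxtimes S_{2c+1})$, where $I$ runs over any partition of $B$ into intervals.
\end{enumerate}
\end{prop}

\begin{proof}
In (a) we have $m\ge3$, unless $n=1$ and the weight is integral. That case is the description of the tempered packets of $\SL_2(\R)$, so let $m\ge3$.

Let $\Psi'_\infty$ be the sum of those $\Psi_I$ with $I\subset B$. In case (a) with $c>0$, add $\sgn\boxtimes S_{2c+1}$, and if $m$ is even add also the character that makes the determinant $\sgn^{m/2}$. Then $\Psi'_\infty$ is a parameter for $\SO(m)$ with the infinitesimal character of $E$, and the parameter in the statement is
\begin{equation}\label{adams}
\sgn^{\fl{m/2}}\otimes(\Psi'_\infty\oplus S_{2d+1}).
\end{equation}

\emph{Step 1: a global parameter.} Let $F$ be real quadratic, and choose the $\tau_I$ for $I\subset B$. Choose a place $v_0\nmid2\infty$, split in $K$, at which they are all unramified. There $\tau_{I,v_0}=\mu_I\times\mu_I^{-1}$.

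We twist each $\tau_I$ by a quadratic character, trivial at $w$ and unramified at $v_0$, so that $\mu_I\ne1$, and so that $L(\frac12,\tau_I)\ne0$ if $\tau_I$ is symplectic. To see that this is possible, note that a twist by a character $\chi$ which is trivial at the finite ramified places multiplies the root number by $\prod_{v\mid\infty}\chi_v(-1)$. So the root number can be made $+1$, and \cite{FH} applies.

Extend the characters in $\Psi'_\infty$ to quadratic Hecke characters which are unramified and non-trivial at $v_0$. We obtain a parameter $\Psi'$ which equals $\Psi'_\infty$ at both real places, and for which $w$ is free.

\emph{Step 2: a form on a definite group.} There is a totally positive definite space $V$ of dimension $m$, with $\chi_V=\det\Psi'$ if $m$ is even, such that $\SO(V)$ is quasi-split at all finite places. Indeed, start from a quasi-split space with totally positive determinant and isometric real completions. Making both completions definite does not change the product of the Hasse invariants. The group $\SO(V)$ is split at $v_0$.

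Since $w$ is free, $\SO(V)$ has an automorphic representation with parameter $\Psi'$ which lies in the $L$-packet of $\phi(\Psi'_v)$ at every finite $v\ne w$. Let $\sigma$ be an automorphic representation of $O(V)$ above it. Its real components are $E$ or $E\otimes\det$.

\emph{Step 3: the $L$-value.} We claim that $\Lambda(s,\sigma)$ does not vanish at $s=d+1$. The complete $L$-function of $\Psi'$ does not vanish there. For its factors are evaluated at points of $\frac12\Z$, and by parity the point $\frac12$ occurs only for symplectic $\tau_I$.

It remains to compare local factors. At a finite $v\ne w$, the quotient $L(s,\sigma_v)/L(s,\phi(\Psi'_v))$ is a quotient of tempered factors, so it is non-zero at $d+1>0$. At $w$ and at the real places, the poles of the denominator have real part at most $\max(0,d)$. So the quotient does not vanish at $d+1$ there either.

\emph{Step 4: local lifts.} The first occurrence indices of $\sigma_v$ and $\sigma_v\otimes\det$ have sum $m$ \cite{SZ}. No Satake eigenvalue at $v_0$ is a positive real number. By Kudla's theorem on cuspidal supports \cite{Ku}, both indices at $v_0$ are therefore at least $\fl{m/2}$.

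If $d\ge0$, then at each place at least one of the two representations lifts to $G_n$, and at $v_0$ both do. We twist by $\det$ at an even number of places. This arranges that all local lifts are non-zero and that both real components are $E$.

If $d=-\frac12$, then at a finite place the one that lifts is the one on which $-1$ acts by $\varepsilon(\frac12,\sigma_v)$ \cite[Theorem 1.4]{GS}. The global root number is $1$ by Step 3, and the two real root numbers are equal. So the product of these signs over the finite places is $1$, and the same arrangement is possible.

\emph{Step 5: the global lift.} Let $n_0$ be the global first occurrence index of $\sigma$. We have $n_0\ge\fl{m/2}$ because of $v_0$, and $n_0\le m$ by the stable range. We use the following criterion, from \cite[Theorem 1.3]{GQT} for $d\ge0$ and from \cite[\S10]{Ya} for $d=-\frac12$. Let $(m-1)/2\le n\le m-1$. If all earlier lifts vanish, all local lifts are non-zero, and $\Lambda(s,\sigma)$ does not vanish at $d+1$, then the lift to $G_n$ is non-zero. Hence $n_0\le n$.

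By the tower property the lift to $G_n$ is non-zero, and its cuspidal exponent is $(m/2-n,\dots,m/2-n_0-1)$. The partial sums are negative, since $n+n_0+1>m$. So the lift is square integrable. An irreducible summand has real components $\D_\kk$. By the unramified correspondence its parameter is $\chi_V\otimes(\Psi'\boxplus1[2d+1])$, which localizes to \eqref{adams}. Now apply (A1).
\end{proof}

\subsection{Pullbacks of forms of Ikeda type}

When $c\ge0$ and $u\ge2c+2$, Proposition \ref{real} does not allow the lowest interval of $A$ to be kept whole. For this case we adapt Ikeda's construction of Miyawaki lifts \cite{Ik2}; see also \cite{At2}.

\begin{prop}\label{ikeda}
Suppose that $c\ge0$ and $b(\kk)=u\ge2c+2$. Then there is a cuspidal eigenform of weight $\kk$ whose parameter has a summand $\tau[u]$ with $\tau$ dihedral.
\end{prop}

\begin{proof}
Put $k=k_n$, $r=n-u$ and $N=n+r$. Then $k\le N$ and $2k-N=u-2c\ge2$. We first find a dihedral $\tau$ and a cuspidal representation $\Sigma$ of $G_N$, of scalar weight $k$, with the following property. For almost all $p$ split in $K$, the component $\Sigma_p$ is a constituent of $(\mu\circ\det)\rtimes1$, where $\tau_p=\mu\times\mu^{-1}$.

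M\oe glin and Renard \cite{MR} show that, for an integer $k\le N$ with $2k>N+1$, the lowest weight module of scalar weight $k$ lies in the packet of $\Psi_{[k-N,k-1]}\oplus\sgn^N$. So for integral $k$, Lemma \ref{global} gives $\Sigma$.

For half-integral $k$, apply this to degree $N+1$ and weight $k+\frac12$. Take a non-zero Fourier-Jacobi coefficient of scalar index. Its theta components are cusp forms of degree $N$ and weight $k$. Only the open Bruhat cell contributes to the Fourier-Jacobi module of $(\mu\circ\det)\rtimes1$. This module is the representation $(\mu\chi_p\circ\det)\rtimes1$ of $G_N$, where the quadratic Hecke character $\chi$ depends only on the index (see \cite{Ik1} and \cite[\S2.3]{At2}). This gives $\Sigma$, after replacing $\tau$ by $\tau\otimes\chi$.

Now put $E=E_{\kk-k}$, a representation of $O(2k)$ with $r$ rows. We have $\Sigma_\infty=\theta_N(1)$. Taking $O(2k)$-invariants in a tensor product of two Weil representations shows that its restriction to $G_n\times G_r$ contains
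\[
\theta_n(E)\otimes\theta_r(E)=\D_\kk\otimes\D_{\kk'},\qquad \kk'=(k_1,\dots,k_r).
\]
Take a non-zero form in $\Sigma$ whose real component lies in this subspace. By real approximation it is non-zero at some finite adelic point, and after translation it is non-zero at the identity. So its restriction to $G_n\times G_r$ is non-zero. The restriction is cuspidal, since the diagonal blocks of a positive definite matrix are positive definite. Let $\pi\otimes\pi'$ be an irreducible summand of the representation it generates.

Let $p$ be a split prime as above. The orbits of $G_n\times G_r$ on Lagrangian subspaces give a filtration of $(\mu\circ\det)\rtimes1$. For $0\le j\le r$, the $j$-th piece is induced from
\[
\mu(\det)|\det|^{j/2}\otimes\mu(\det)|\det|^{(u+j)/2}\otimes C_c^\infty(G_{r-j}),
\]
where the two characters are on $\GL_{u+j}$ and $\GL_j$. They contribute the exponents $[-\frac{u-1}2,\frac{u-1}2+j]$ and $[\frac{u+1}2,\frac{u-1}2+j]$. The last factor contributes the same Satake parameter to $\pi_p$ and to $\pi'_p$. For every $j$ we therefore get
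\[
a_p(\pi)=a_p(\pi')+a_p(\tau)\big(p^{(u-1)/2}+p^{(u-3)/2}+\dots+p^{-(u-1)/2}\big).
\]

Multiply by $a_p(\tau)p^{-s}$, which vanishes at the inert primes, and sum over $p$. If $r>0$ then $k_r\ge r+1$, so $b(\kk')\le u$. By Proposition \ref{bound}, Lemma \ref{analytic}(3) applies with $b=u$ to both $\pi$ and $\pi'$. It gives $\kappa(\pi)=\kappa(\pi')+1$, so $\tau[u]$ is a summand of the parameter of $\pi$.
\end{proof}

\section{Convergence, Non-vanishing and Poles}

We can now prove the main results. By Lemma \ref{classical} they apply in particular to the function $L_\psi(s+n,f,\chi)$ of \cite{BM}, with all its Euler factors. Recall that $b(\kk)$ is defined in \eqref{defb}.

\begin{thm}\label{main}
Let $f$ be a square integrable eigenform of degree $n$, of any level and of any weight $\kk$, integral or half-integral. Let $\eta$ be any Dirichlet character. Then the Euler product and the Dirichlet series of $L(s,f,\eta)$ converge absolutely for $\Re(s)>(b(\kk)+1)/2$, and $L(s,f,\eta)$ has no zero with $\Re(s)\ge(b(\kk)+1)/2$.
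\end{thm}

\begin{proof}
Combine Proposition \ref{bound} with Lemma \ref{analytic}(2).
\end{proof}

\begin{thm}\label{sharp}
Let $\kk$ be a weight in which there is a non-zero square integrable form. Then there is a square integrable eigenform $f$ of weight $\kk$, generating $\pi$, such that
\[
\sum_p|a_p(\pi)|\,p^{-(b(\kk)+1)/2}=\infty.
\]
In particular, no $L(s,f,\eta)$ converges absolutely at $s=(b(\kk)+1)/2$. If $u>2c$, then $f$ can be taken to be a cusp form. If $u\le2c$ and $\ell\le2c+1$, then every square integrable eigenform of weight $\kk$ has this property.
\end{thm}

\begin{proof}
Put $b=b(\kk)$. By Proposition \ref{bound} and Lemma \ref{analytic}(3), we need a summand $\tau[b]$ with $\tau$ tempered at almost all primes.

Suppose that $u=2c+2$ and $b=2c+3$. Take $\pi$ and $\eta$ from Proposition \ref{thetaseries}. The local factors are finite at $s=c+2$, by Lemma \ref{analytic}(1) and the formula for $\Gamma_{\kk,\eta}$. So the partial $L$-function has a pole there, and $\eta[b]$ is a summand.

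In the other cases with $u>2c$ we have $b=\ell$. Let $I$ be a maximal interval of $A$ of length $b$. If $c<0$, or $I$ is not the lowest interval, or $u=2c+1$, then $I$ belongs to a partition allowed in Proposition \ref{real}(a). Lemma \ref{global} then gives a cusp form. In the remaining case Proposition \ref{ikeda} applies.

Suppose that $u\le2c$ and $b=\ell>2c+1$. By \eqref{B} the set $B$ contains an interval of length $b$, and in particular $m\ge3$. Apply Proposition \ref{real}(b) and Lemma \ref{global}.

Finally suppose that $u\le2c$ and $b=2c+1$, and take any eigenform. By Lemma \ref{string} and Proposition \ref{bound}, some summand $\tau[b]$ has the string $[-c,c]$. This string occurs only once, by Step 3 of the proof of that proposition. A string of $\tau[b]$ with positive centre contains a number greater than $c$, so it too occurs only once. Hence $\tau$ has odd degree and a regular integral infinitesimal character. Being self-dual, it is tempered at the unramified primes \cite{Cl}.
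\end{proof}

\begin{cor}
For every cuspidal eigenform, $L(s,f,\eta)$ converges absolutely and is non-zero for $\Re(s)>n/2+1$. The same holds for $\Re(s)>(n+1)/2$, unless $k_n=n/2$ or $\kk$ is the scalar weight $n/2+1$. These bounds are optimal for cusp forms in every scalar weight in which cusp forms exist.
\end{cor}

\begin{proof}
Since $k_n\ge n/2$, we have $2c+1\le n+1$, with equality only if $k_n=n/2$. If $u=2c+2$, then $2c+3\le n+1$, with equality only for the scalar weight $n/2+1$. Also $\ell\le n$. A scalar weight has $\ell=u=n$, and it satisfies $u>2c$ unless it is $n/2$. In that case $\ell\le2c+1$.
\end{proof}

\begin{thm}\label{poles}
Let $f$ be a cuspidal eigenform of any weight $\kk$ and any level, and let $\eta$ be any Dirichlet character. Put $\beta=\beta(\kk,\eta)$ and $Z(s,f,\eta)=\Gamma_{\kk,\eta}(s)L(s,f,\eta)$.
\begin{enumerate}
\item If $\eta^2\ne1$ or $\beta<1$, then $Z(s,f,\eta)$ is entire.
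\item Otherwise it is meromorphic, and its poles are simple and lie in
\[
\{s\in k_n+\Z:\ 1-\beta\le s\le\beta,\ s\ne\tfrac12\}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
The function $Z$ is $\Lambda(s,\pi\times\eta)$ times an entire function. Apply Theorem \ref{KRY} and Proposition \ref{polebound}.
\end{proof}

In contrast with \cite[Theorem 5.2]{BM}, both parities of $\eta$ are allowed, and no further poles come from a quotient of Euler factors.

\section{Loose Ends}

Theorem \ref{sharp} settles the problem for cusp forms except when $u\le2c$ and $\ell>2c+1$. In that range the bound need not be attained by cusp forms.

\begin{prop}
Let $n\ge6$ be even, let $k>n$ be an integer, and let $\kk=(k,\dots,k,n-1)$, so that $b(\kk)=n-1$. There are non-zero cusp forms of weight $\kk$, and every cuspidal eigenform of this weight has $b(\Psi)\le n-2$.
\end{prop}

\begin{proof}
Here $c=u=1$. In Proposition \ref{real}(b) take one interval $I$ of length $3$ and $n-4$ intervals of length $1$. Globalize the latter by dihedral representations. Globalize $\Psi_I\oplus(\sgn\boxtimes S_3)$ by $\tau_0[3]$, where $\tau_0$ is the adjoint lift of a newform without complex multiplication that is unramified at $w$. Then $w$ is free, and the resulting form is cuspidal by Lemma \ref{boundary}.

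Now let $\pi$ have weight $\kk$ and $b(\Psi)=n-1$. Steps 1 and 3 of the proof of Proposition \ref{bound} and a count of dimensions give $\Psi=\tau[n-1]\boxplus\chi[3]$. Here $\tau$ is orthogonal of degree $2$, hence induced from a quadratic field, and $\chi$ is the character of that field. We have $\tau_\infty=\delta_{2k-n}$ and $\chi_\infty=\sgn$. Put $\Psi'=\tau[n-1]\boxplus\chi[1]$.

At every prime both packets are Aubert dual to tempered ones. The known Jacquet modules of tempered representations \cite{At3} then give a bijection $\Pi(\Psi'_p)\to\Pi(\Psi_p)$. It sends $\pi'_p$ to the unique irreducible quotient of $\chi_p|\cdot|\rtimes\pi'_p$, and it preserves the labels up to a fixed character. At infinity take $\pi'_\infty=\D_{(k,\dots,k)}$, which lies in $\Pi(\Psi'_\infty)$ by Proposition \ref{real}(a). By \eqref{emb} the corresponding quotient is $\D_\kk$. We obtain a bijection $\pi'\mapsto\pi$ between the products with these real components.

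Suppose that $\pi'$ is automorphic. It is cuspidal by Lemma \ref{boundary}. For a finite set $S$ of places, the constant term of the Eisenstein series of $\chi|\cdot|^s\rtimes\pi'$ involves
\[
\frac{\zeta^S(s)}{\zeta^S(s+1)}\cdot\frac{L^S(s+1-n/2,\tau)}{L^S(s+n/2,\tau)}.
\]
We have $L^S(2-n/2,\tau)\ne0$, because $2-n/2\le-1$ and all local factors are finite there. So this expression has a pole at $s=1$. The unnormalized local intertwining operators never vanish, so the Eisenstein series has a pole. Its residues span $\pi$, which is thus residual.

Both global component groups have order two. So the conditions (A2) for $\pi'$ and for $\pi$ are either always equivalent or always opposite. Some $\pi'$ is automorphic, because an inert prime is free. By the last paragraph the conditions are therefore equivalent, and every automorphic $\pi$ is residual. The local packets are multiplicity free, by (A3) and \cite{AMR}. So $\pi$ occurs only once in the discrete spectrum, and it is not cuspidal.
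\end{proof}

We have not determined the exact abscissa for cusp forms in general when $u\le2c$ and $\ell>2c+1$. The forms of Theorem \ref{sharp} live on principal congruence subgroups, and we do not control their level. Finally, optimality refers to absolute convergence. We make no claim about zeros to the left of the line $\Re(s)=(b(\kk)+1)/2$.

\end{document}
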